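\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}[theorem]{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\solutionspace}{\mathbf{S}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\book}{\mathcal{B}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Jcur}{J^{\mathrm{cur}}}
\newcommand{\Jold}{J^{\mathrm{old}}}

\title{An optimal strategy for competing with moving predictions\\ using warm starts}
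\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
A \emph{warm start} algorithm solves an instance in time bounded by the distance from a predicted solution to the true one. Blum and Srinivas \cite{BS25} asked how to use such an algorithm on an online sequence of instances, so as to compete with the best \(k\) moving predictions, or \emph{trajectories}, in hindsight. They gave a deterministic strategy whose runtime is within a factor \(O(k^4 \ln^2 k)\) of this baseline for every \(k\), and observed that a factor \(\Omega(k)\) is unavoidable. If \(k\) is known and overhead is ignored, their reduction to the \(k\)-server problem gives \(O(k^2)\), or \(O(k \log^2 k)\) with the recently announced randomized \(k\)-server algorithm.

We close the gap. We give a deterministic algorithm whose total runtime, including all overhead, is \(O(k)\) times the cost of any \(k\) trajectories. The algorithm is not told \(k\), and the bound holds for all \(k\) at once, in every metric space, with no additive term. This is optimal up to a constant factor, even among randomized algorithms that know \(k\) and are not charged for overhead.

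The algorithm treats each guess for \(k\) as an expert that proposes a family of balls to search. Its main step covers every point proposed by a constant fraction of the experts, by weight, at the price of searching the proposal of a single expert.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Many optimization problems are solved again and again on related inputs, and it is natural to start today's computation from a solution that was found earlier. The theory of \emph{algorithms with predictions} models this by a \emph{warm start} algorithm \(\alg\). Given an instance \(I\) and a prediction \(P\), it finds the solution \(S\) of \(I\) within \(\md(P,S)\) steps, where \(\md\) is a metric on the space of solutions. Guarantees of this form are known for matchings, flows, and discrete convex minimization \cite{DILMV21, CSVZ22, DMVW23, SO22}.

Blum and Srinivas \cite{BS25} formulated the task of choosing the predictions as the \emph{online ball search} problem. An instance arrives each day. Running \(\alg\) from \(P\) for \(\rho\) steps searches the ball of radius \(\rho\) around \(P\), and the online algorithm must search balls until it finds that day's solution. The baseline is a collection of \(k\) predictions that move over time, called \emph{trajectories}. It pays for their movement, and it pays each day for the distance from the solution to one trajectory of its choice. The baseline is cheap when the solutions form \(k\) slowly drifting clusters.

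The main theorem of \cite{BS25} is a deterministic algorithm with competitive ratio \(O(k^4 \ln^2 k)\). That algorithm has two further virtues. It does not need to know \(k\), and its overhead is at most a constant times the number of steps it runs of \(\alg\). The smaller ratios that were known give up one or both of these (Table~\ref{tab:results}), and none of them reaches the lower bound of \(\Omega(k)\). Blum and Srinivas asked for a better ratio or a better lower bound, and in particular whether \(O(k^2)\) is possible for all \(k\) together. The strongest statement one could hope for is a positive answer to the following question.
\begin{quote}
\centering\itshape
Can a single deterministic algorithm be \(O(k)\)-competitive in total runtime, for every \(k\)?
\end{quote}
We show that it can.

\begin{itheorem}[Competing with trajectories at the optimal ratio, Formally Theorems~\ref{thm:main} and~\ref{thm:lower}]
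There is a deterministic algorithm for online ball search whose total runtime is \(O(k)\) times the cost of the best \(k\) trajectories, for all \(k\) simultaneously. On every day, its runtime is \(O(1)\) times the number of steps it runs of \(\alg\). No algorithm has ratio \(o(k)\), even if it is randomized and knows \(k\).
\end{itheorem}

\begin{table}[ht]
\centering
\small
\begin{tabular}{llccc}
\hline
Algorithm & Ratio & Deterministic & All \(k\) & Counts overhead\\
\hline
Quadratic decay \cite{BS25} & \(O(k^4\ln^2 k)\) & yes & yes & yes\\
Harmonic decay \cite{BS25} & \(O(k^3\ln^2 k)\) & yes & yes & no\\
\(k\)-server \cite{BS25, KP95} & \(O(k^2)\) & yes & no & no\\
Randomized \(k\)-server \cite{BS25, OAI26} & \(O(k\log^2 k)\) & no & no & no\\
Theorem~\ref{thm:main} & \(O(k)\) & yes & yes & yes\\
\hline
\end{tabular}
\caption{Competitive ratios for online ball search against \(k\) trajectories.}
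\label{tab:results}
\end{table}

Each day, our algorithm tries budgets \(\tau = 1, 4, 16, \dots\), and spends \(O(\tau)\) time on each of them, until it finds the solution. There are three parts to deciding how a budget is spent.

\paragraph{Predictions that depend on the budget.} Suppose first that we know a number \(m\) that is a large constant times \(k\). A budget \(\tau\) pays for \(O(m)\) balls of radius about \(r = \tau/m\). We center them on an \(r\)-net of the recent solutions, so the predictions change as the budget grows. Recency is measured by the algorithm's own work, and a solution counts as recent for about \(m\tau\) units of work.

If these balls miss, then today's trajectory has just moved by more than \(r\), or it has been idle for \(m\tau\) units of work, or the net has run out of room. In the first and third cases the baseline has paid for movement. The second case accounts for only an \(O(k/m)\) fraction of the algorithm's work, because at most \(k\) trajectories are idle at any moment. This leads to the ratio \(O(k)\) (Section~\ref{sec:experts}).

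\paragraph{Searching for a majority.} When \(k\) is unknown, we regard each guess \(m = 1, 4, 16, \dots\) as an expert. Giving every expert a fixed share of the time loses an unbounded factor, since the shares must sum to one. Following a random expert exposes us to an adaptive adversary. We would like to use the weighted majority algorithm, which here means searching every point that lies in the balls of a constant fraction of the experts, by weight. This set has a cheap cover.

\begin{itheorem}[Covering a weighted majority, Formally Lemma~\ref{lem:cover}]
Suppose that each expert proposes balls of total radius \(O(\tau)\). The points proposed by more than a third of the experts, by weight, can be covered by balls of total radius \(O(\tau)\), however many experts there are.
\end{itheorem}

The existence of such a cover is a classical fact (see Section~\ref{sec:related}). What we need is to find one in \(O(\tau)\) time, when there may be \(\Theta(\tau)\) balls, so that comparing all pairs is too slow. We give a threshold rule that reads one machine word per ball (Section~\ref{sec:majority}).

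\paragraph{Paying for the bookkeeping.} Keeping expert \(m\) informed takes \(\Omega(m)\) time per day, which we cannot afford if \(m\) is much larger than \(k\). We therefore do all bookkeeping in the background, at the same speed as the search, and always serve the smallest expert that is behind. An expert that is behind abstains. If the right expert abstains, then the background time is going to experts no larger than it, and we show that these need little time in total (Section~\ref{sec:online}).

\subsection{Related Work}
\label{sec:related}

\paragraph{Warm starts.} A good fixed prediction can be learned from samples \cite{DILMV21, DMVW23} or online \cite{KBTV22}. The closest work to ours is \cite{BS25}, from which we take the problem, the baseline, Lemma~\ref{lem:length}, and the example behind the lower bound. The idea of searching from many past solutions, while skipping those made redundant by a nearby one, also appears there. That paper studies two distributional settings as well, which we do not consider.

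\paragraph{Server problems.} By \cite{BS25}, an \(\alpha\)-competitive \(k\)-server algorithm yields an \(O(k\alpha)\)-competitive algorithm for ball search. The work function algorithm has \(\alpha \le 2k-1\) \cite{KP95}, and was recently shown to have \(\alpha = k\) \cite{CKZ26}. A randomized algorithm with \(\alpha = O(\log^2 k)\) against oblivious adversaries has been announced \cite{OAI26}. The bound \(k\alpha\) can never be \(O(k)\), as \(\alpha = \Omega(\log k)\) in every metric space with more than \(k\) points \cite{BCR23}. We do not use a \(k\)-server algorithm. Our use of a constant factor more than \(k\) centers is in the spirit of the resource augmentation analysis of paging by Sleator and Tarjan \cite{ST85}.

\paragraph{Online clustering.} Clustering with moving centers is reduced to the \(k\)-server problem in \cite{BRS21, CHM26}. In those works the online algorithm has exactly \(k\) centers and pays to move them. In ball search it may use any centers, and pays only for radii. Hierarchies of nets at geometrically growing scales are a standard tool in proximity search \cite{KL04}. Our nets differ in having bounded size and in expiring.

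\paragraph{Experts.} Our weight update is the one from Winnow and weighted majority \cite{Lit88, LW94}, in the form used for experts that may abstain \cite{Blu97, FSSW97}.

\paragraph{Weighted covers by balls.} A fractional cover by balls can be turned into an ordinary cover at the loss of a constant factor in the sum of radii. This goes back to Federer's work on weighted Hausdorff measures \cite[2.10.24]{Fed69}; see \cite{EH20} for a finite version due to Nazarov. It also underlies the primal-dual algorithm of Charikar and Panigrahy for clustering to minimize the sum of radii \cite{CP04}. Section~\ref{sec:majority} proves the special case that we need, in a form that can be computed quickly in any metric space.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of \cite{BS25}. The solution space \(\solutionspace\) has a distance \(\md\) that is symmetric and satisfies the triangle inequality. Even a perfect prediction has to be verified, so two copies of the same solution are at distance \(1\), and all distances are at least \(1\). Rounding distances up preserves these properties and changes them by a factor of at most \(2\), so we take them to be integers. We write \(\md(x, C) = \min_{y \in C} \md(x,y)\), which is \(\infty\) if \(C\) is empty. A default prediction \(\origin \in \solutionspace\) is fixed, and we call it the \emph{origin}.

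\begin{definition}[Online ball search]
On each day \(t = 1, \dots, T\), an instance \(I_t\) arrives, and its solution \(S_t\) must be output before the next day begins. For any \(P \in \solutionspace\), the subroutine \(\alg(I_t, P)\) returns \(S_t\) within \(\md(P, S_t)\) steps. A \emph{probe} of radius \(\rho\) at \(P\) runs \(\alg(I_t,P)\) for at most \(\rho\) steps. If it fails to return, then \(\md(P,S_t) > \rho\).
\end{definition}

\begin{assumption}[Unit cost operations]
As in \cite{BS25}, evaluating a distance, and starting or running one step of \(\alg\), take \(O(1)\) time. Solutions are stored by reference. All other computation is on a standard word RAM, whose words are long enough to hold a distance or the elapsed time.
\end{assumption}

\begin{definition}[Trajectories]
A collection of \emph{\(k\) trajectories} consists of a partition of the days into \(k\) possibly empty classes, and a prediction \(P_t\) for each day. Let \(\prev(t)\) be the last day before \(t\) in the class of \(t\), or \(0\) if there is none, and put \(P_0 = S_0 = \origin\). The cost of the collection is
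\[
\cost = \sum_{t=1}^T \Bigl( \md(P_t, S_t) + \md(P_{\prev(t)}, P_t) \Bigr).
\]
We write \(\OPT_k\) for the least cost of a collection of \(k\) trajectories.
\end{definition}

For the analysis, fix \(k\) and an optimal collection of \(k\) trajectories, and define
\[
\ell_t = \md(S_{\prev(t)}, S_t), \qquad L = \sum_{t=1}^T \ell_t, \qquad \Delta = \max_{t} \md(\origin, S_t).
\]
It is enough to compete with \(L\).

\begin{lemma}[Length of the trajectories \cite{BS25}]
\label{lem:length}
We have \(\max\{T, \Delta\} \le L \le 2 \cdot \OPT_k\).
\end{lemma}

\begin{proof}
Every \(\ell_t\) is at least \(1\), and each \(S_t\) is joined to the origin by a path through the earlier solutions of its class. This gives the first inequality. With \(p = \prev(t)\), we have \(\ell_t \le \md(S_p,P_p) + \md(P_p,P_t) + \md(P_t,S_t)\), where the first term can be omitted if \(p = 0\). Summing over \(t\) uses each term of the cost at most twice.
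\end{proof}

The following lemma is how we detect that the baseline has moved.

\begin{lemma}[Separated solutions force movement]
\label{lem:packing}
Let \(X\) be a set of days whose solutions are pairwise more than \(r\) apart.
\begin{enumerate}
\item[(a)] If \(X\) lies in an interval \(K\) of days, then \(\sum_{t \in K} \ell_t \ge (|X| - k)\, r\).
\item[(b)] If these solutions are also more than \(r\) from the origin, then \(L \ge |X|\, r\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(s < s'\) be consecutive days of \(X\) within one class. By the triangle inequality, the values \(\ell_t\) for the days \(t \in (s, s']\) of that class sum to more than \(r\). There are at least \(|X| - k\) such pairs, and they use disjoint sets of days, which proves (a). For (b), also pair the first day of \(X\) in each class with day \(0\).
\end{proof}

From now on, \textbf{the variables \(m, M, r, \tau, \lambda\) range over the powers of four} \(1, 4, 16, \dots\), also in sums and set descriptions.

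Our algorithm will assign each day a positive integer \emph{charge} \(c_t\), proportional to the time spent on that day. The \emph{clock} after day \(t\) is \(\Lambda_t = c_1 + \dots + c_t\), with \(\Lambda_0 = 0\), and we write \(\Lambda = \Lambda_T\). Our goal is to show that \(\Lambda = O(kL)\). Everything before Section~\ref{sec:algorithm} holds for arbitrary positive integer charges.

\section{Experts for a fixed number of trajectories}
\label{sec:experts}

In this section we define an expert for each \emph{width} \(m\) and \emph{radius} \(r\). It proposes at most \(2m\) balls of radius \(3r\), and will be consulted when the budget is \(\tau = mr\). We show that the experts of width \(m\) do well if \(m\) is a large constant times \(k\).

\subsection{Nets of recent solutions}

\begin{definition}[Windows and nets]
An \emph{\((m,r)\)-window} is an interval \([i m^2 r, (i+1) m^2 r)\) for an integer \(i \ge 0\). Day \(t\) \emph{falls in} the windows that contain \(\Lambda_t\). Each \((m,r)\)-window \(W\) has a \emph{net} \(N_m(W)\), which starts empty and is filled by Algorithm~\ref{alg:record}. The net is \emph{full} if it has \(m\) members.
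\end{definition}

\begin{algorithm}[ht]
\caption{Recording day \(t\) at width \(m\)}
\label{alg:record}
\begin{algorithmic}[1]
\FOR{\(r = 1, 4, 16, \dots\)}
    \STATE \(W := \) the \((m,r)\)-window that contains \(\Lambda_t\)
    \IF{\(N_m(W)\) is not full}
        \IF{\(\md(S_t, N_m(W) \cup \{\origin\}) \le r\)}
            \STATE Stop
        \ENDIF
        \STATE Add \(S_t\) to \(N_m(W)\)
    \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The members of a net of radius \(r\) are more than \(r\) from one another and from the origin. In particular, nets with \(r \ge \Delta\) stay empty, so the loop stops. For a fixed width, any two windows are nested or disjoint. Because of this, stopping early does little harm to the larger radii.

\begin{lemma}[Nets cover their windows]
\label{lem:net}
Let \(W\) be an \((m,r)\)-window whose net is not full after day \(t\). Then, at that time, every day \(s \le t\) that falls in \(W\) satisfies \(\md(S_s, N_m(W) \cup \{\origin\}) \le 4r/3\).
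\end{lemma}

\begin{proof}
If \(S_s\) was added to \(N_m(W)\), the distance is \(1\). Otherwise, since \(N_m(W)\) was not full, the loop for day \(s\) stopped at some radius \(r_1 \le r\). So \(S_s\) is within \(r_1\) of a point \(y\) that is the origin or a member of the net examined at radius \(r_1\). If \(y\) is the origin or \(r_1 = r\), we are done.

If not, then \(y = S_{s'}\) for an earlier day \(s'\) that falls in the same \((m,r_1)\)-window as \(s\), and hence falls in \(W\). As \(S_{s'}\) was added at radius \(r_1\), its loop continued past \(r_1\). So either \(S_{s'} \in N_m(W)\), or its loop stopped at a radius \(r_2\) with \(r_1 < r_2 \le r\). Repeating this, we reach \(N_m(W) \cup \{\origin\}\) by hops of lengths at most \(r_1 < r_2 < \dots \le r\). Distinct powers of four up to \(r\) sum to at most \(4r/3\).
\end{proof}

\begin{definition}[Experts]
After day \(t\), the \emph{current} net of \emph{expert} \((m,r)\) is the net of the \((m,r)\)-window that contains \(\Lambda_t\). When this window changes, the expert \emph{rolls over}: the net that was current becomes its \emph{old} net, replacing the previous one. Initially the old net is empty. Let \(C_{m,r}\) be the union of the current and old nets, so that \(|C_{m,r}| \le 2m\).

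The expert is \emph{right} on day \(t\) if \(\md(S_t, C_{m,r}) \le 3r\), where \(C_{m,r}\) is taken after day \(t-1\). Otherwise it is \emph{wrong}.
\end{definition}

\subsection{Bounding the mistakes}

A mistake at budget \(\tau\) will cost us \(O(\tau)\). We bound the mistakes at all budgets together, since a separate bound for each budget would charge the same movement many times.

\begin{lemma}[Total cost of mistakes]
\label{lem:mistakes}
Let \(m \ge 2k\). Let \(E\) be a set of pairs \((t,\tau)\) such that \(m \le \tau \le c_t\), \(\md(\origin, S_t) > 3\tau\), and expert \((m, \tau/m)\) is wrong on day \(t\). Then
\[
\sum_{(t,\tau) \in E} \tau \;\le\; \frac43 \left( 7mL + \frac{k}{m} \Lambda \right).
\]
\end{lemma}

\begin{proof}
For each day \(t\) that occurs in \(E\), let \(\tau_t\) be its largest budget in \(E\). The left side is at most \(\frac43 \sum_t \tau_t\). Write \(r = \tau_t / m\) and \(p = \prev(t)\). We divide the days into three cases.

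\medskip\noindent\textit{Case 1: \(\ell_t > r\).} Then \(\tau_t < m \ell_t\), so these days contribute at most \(mL\) to \(\sum_t \tau_t\). This case includes \(p = 0\), because \(\md(\origin, S_t) > 3\tau_t\).

\medskip\noindent\textit{Case 2: \(\Lambda_{t-1} - \Lambda_p > m \tau_t\).} Then \(\tau_t < (\Lambda_{t-1} - \Lambda_p)/m\). For the days \(t\) of one class, the intervals \([\Lambda_{\prev(t)}, \Lambda_{t-1})\) are disjoint subsets of \([0,\Lambda)\). So these days contribute at most \(k\Lambda/m\).

\medskip\noindent\textit{Case 3: neither of the above.} Let \(W = [a, a + |W|)\) be the \((m,r)\)-window in which day \(p\) falls. Since \(|W| = m\tau_t\), the clock \(\Lambda_{t-1}\) lies in \(W\) or in the next window. Hence \(N_m(W)\) is the current or the old net after day \(t-1\). If it were not full, then Lemma~\ref{lem:net} would give
\[
\md(S_t, C_{m,r} \cup \{\origin\}) \le \ell_t + 4r/3 < 3r.
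\]
This is impossible, as the expert is wrong and \(\md(\origin,S_t) > 3\tau_t \ge 3r\). So \(N_m(W)\) is full.

Define \(W^* = [a, a + 3|W|)\). Since \(\tau_t \le |W|\), the interval \([\Lambda_{t-1}, \Lambda_{t-1} + \tau_t)\) lies in \(W^*\). These intervals are disjoint for different days, because \(\tau_t \le c_t\). Consider all windows of width \(m\), of any radius, whose nets ever become full. There are finitely many. Let \(\mathcal{W}\) consist of the maximal ones, which are pairwise disjoint. Since \(W_1 \subseteq W_2\) implies \(W_1^* \subseteq W_2^*\), the days of Case 3 contribute at most \(3 \sum_{W \in \mathcal{W}} |W|\).

Finally, if \(W \in \mathcal{W}\) has radius \(r\), then Lemma~\ref{lem:packing}(a), applied to its net, gives
\[
\sum_{t \text{ falls in } W} \ell_t \;\ge\; (m-k)\, r \;\ge\; \frac{mr}{2} \;=\; \frac{|W|}{2m}.
\]
Thus \(\sum_{W \in \mathcal{W}} |W| \le 2mL\), and Case 3 contributes at most \(6mL\).
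\end{proof}

\section{Searching for a majority of the experts}
\label{sec:majority}

In this section we fix a budget \(\tau\), and a nonempty set \(\Gamma\) of widths that are at most \(\tau\), which we call a \emph{group}. For \(m \in \Gamma\), abbreviate
\[
C_m = C_{m, \tau/m} \qquad \text{and} \qquad R_m = 3\tau/m .
\]
We say that \(m\) \emph{proposes} a point \(x\) if \(\md(x, C_m) \le R_m\). A \emph{center} \(v\) is a member of some \(C_m\), labeled by its width \(m(v) = m\). The group has \(O(\max \Gamma)\) centers.

We want to cover the points that many widths propose. For this, a center only needs to know which of the smaller widths have a ball close to it.

\begin{definition}[Signature]
The \emph{signature} of a center \(v\) in the group \(\Gamma\) is
\[
J(v) = \bigl\{ m' \in \Gamma \;:\; m' < m(v) \text{ and } \md(v, C_{m'}) \le R_{m'} + 2R_{m(v)} \bigr\}.
\]
We store a set of widths in one word, whose \(j\)th bit indicates whether \(4^j\) is in the set.
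\end{definition}

Imagine walking from the large balls down to the small balls around a point, and adding up their weights. We select the ball at which the total crosses a threshold.

\begin{lemma}[Threshold rounding]
\label{lem:threshold}
Let \(u_m\), for \(m \in \Gamma\), and \(\theta\) be positive integers. Define
\[
D(v) = \sum_{m' \in J(v)} u_{m'} \qquad \text{and} \qquad V_\theta = \bigl\{ v : D(v) < \theta \le D(v) + u_{m(v)} \bigr\}.
\]
If the widths that propose \(x\) have total \(u\)-weight at least \(\theta\), then \(\md(x,v) \le 2R_{m(v)}\) for some \(v \in V_\theta\).
\end{lemma}

\begin{proof}
Call a center \(v\) a \emph{candidate} if \(\md(x,v) \le 2R_{m(v)}\) and \(D(v) + u_{m(v)} \ge \theta\). To see that there is one, let \(m\) be the largest width that proposes \(x\), and take \(v \in C_m\) with \(\md(x,v) \le R_m\). Any other width \(m'\) that proposes \(x\) has \(\md(v, C_{m'}) \le R_{m'} + R_m\), and so lies in \(J(v)\). Thus \(v\) is a candidate.

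Now let \(v\) be a candidate of least width, and write \(m = m(v)\). It suffices to show that \(D(v) < \theta\). Suppose not. Then \(J(v)\) is nonempty. Let \(m_1\) be its largest element, and take \(v_1 \in C_{m_1}\) with \(\md(v, v_1) \le R_{m_1} + 2R_m\). Since \(4R_m \le R_{m_1}\), we have
\[
\md(x, v_1) \le 2R_m + (R_{m_1} + 2R_m) \le 2R_{m_1}.
\]
Every other \(m' \in J(v)\) is smaller than \(m_1\) and satisfies
\[
\md(v_1, C_{m'}) \le (R_{m_1} + 2R_m) + (R_{m'} + 2R_m) \le R_{m'} + 2R_{m_1},
\]
so \(m' \in J(v_1)\). Therefore \(D(v_1) + u_{m_1} \ge D(v) \ge \theta\). This makes \(v_1\) a candidate of smaller width than \(v\), a contradiction.
\end{proof}

Each center is selected for only a few thresholds, so some threshold is cheap.

\begin{lemma}[Covering a weighted majority]
\label{lem:cover}
Suppose we are given the centers of \(\Gamma\), their signatures, and weights \(w_m = 2^{s_m}\) for \(m \in \Gamma\), specified by integers \(s_m\). In \(O(\max \Gamma)\) time we can compute a set of balls of total radius at most \(72\tau\) that covers every point \(x\) with
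\[
\sum_{m \text{ proposes } x} w_m \;>\; \frac13 \sum_{m \in \Gamma} w_m .
\]
\end{lemma}

\begin{proof}
Let \(n = |\Gamma|\). Rescale the weights to \(\widetilde{w}_m = n w_m / \max_{m'} w_{m'}\), and put \(u_m = \lceil \widetilde{w}_m \rceil\) and \(U = \sum_m u_m\). Since \(\sum_m \widetilde{w}_m \ge n\), we have \(U \le 2 \sum_m \widetilde{w}_m\). So for \(x\) as in the statement, the widths that propose \(x\) have \(u\)-weight more than \(U/6\), and hence at least \(\Theta = \lceil U/6 \rceil\). By Lemma~\ref{lem:threshold}, for every \(\theta \in \{1, \dots, \Theta\}\), the balls of radius \(2R_{m(v)}\) around the centers \(v \in V_\theta\) cover all such \(x\).

We output the cheapest of these \(\Theta\) covers. A center \(v\) belongs to \(V_\theta\) for at most \(u_{m(v)}\) values of \(\theta\), so the total radius of the cheapest is at most
\[
\frac{1}{\Theta} \sum_{m \in \Gamma} |C_m| \cdot u_m \cdot 2R_m \;\le\; \frac{6}{U} \sum_{m \in \Gamma} 2m \cdot u_m \cdot \frac{6\tau}{m} \;=\; 72\tau .
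\]

For the runtime, let \(M = \max \Gamma\). Then \(n \le 1 + \log_4 M\) and \(U \le n^2 = O(M)\). Each \(u_m\) is found from the exponents by a shift, or is \(1\) if \(s_m\) is far below the maximum. There are at most \(2^{1 + \log_4 M} = 2\sqrt{M}\) possible signatures, and we tabulate their \(u\)-weights with one addition per entry. Each \(D(v)\) then takes one lookup. Each center adds \(2R_{m(v)}\) to the cost of an interval of thresholds, so prefix sums give the costs of all thresholds in \(O(M)\) time.
\end{proof}

\section{Competing with all \texorpdfstring{\(k\)}{k} online}
\label{sec:online}

In Section~\ref{sec:books} we show how to maintain the nets and signatures. In Section~\ref{sec:algorithm} we give the algorithm and prove the main theorem, and in Section~\ref{sec:lower} we show that its ratio is optimal.

\subsection{Bookkeeping}
\label{sec:books}

Suppose that we only wish to maintain the experts of width at most some \emph{cap} \(M\). There are many budgets, and we cannot spend \(M\) time per day on each of them. We therefore split the widths in two. For a large budget, the narrow experts are cheap to update, and the wide experts are few and seldom change.

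\begin{definition}[Bookkeepers]
For a cap \(M\) and a budget \(\tau = \lambda M\), the \emph{narrow} and \emph{wide} groups are
\[
\Gamma^-(M,\tau) = \{ m : m \le M/\lambda \} \qquad \text{and} \qquad \Gamma^+(M,\tau) = \{ m : M/\lambda < m \le M \}.
\]
One of them may be empty. The \emph{bookkeeper} \(\book_M\) is a program that processes \((S_1,c_1), (S_2,c_2), \dots\) in order. It maintains its own copy of the current and old nets of all experts \((m,r)\) with \(m \le M\). For each budget \(\tau \ge M\), it also maintains the signatures in both groups. Experts and groups that have never been touched are empty, and are not stored.
\end{definition}

The nets are determined by the sequence \((S_t,c_t)\), so all bookkeepers agree on them. We say that an expert \emph{changes} on day \(t\) if it rolls over or its current net gains \(S_t\). Let \(\chi(m,r)\) be the number of days on which expert \((m,r)\) changes.

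\begin{lemma}[Changes are rare]
\label{lem:changes}
For all \(m\) and \(r\),
\[
\chi(m,r) \le \sqrt{\frac{2T\Lambda}{mr}} + \frac{L}{r}.
\]
\end{lemma}

\begin{proof}
At most \(\Lambda/(m^2 r)\) windows precede the one that contains \(\Lambda\). Each accounts for at most \(m\) additions and one rollover. The net of the last window has at most \(L/r\) members, by Lemma~\ref{lem:packing}(b). Hence \(\chi(m,r) \le 2\Lambda/(mr) + L/r\). Also \(\chi(m,r) \le T\), and \(\min\{T, a+b\} \le \sqrt{Ta} + b\) for \(a, b \ge 0\).
\end{proof}

\begin{lemma}[Updating a group]
\label{lem:update}
On a day when some experts of a group \(\Gamma\) change, all signatures in \(\Gamma\) can be updated in \(O(\max\Gamma)\) time.
\end{lemma}

\begin{proof}
Let \(\tau\) be the budget of the group. We store \(J(v)\) as the union of two sets \(\Jcur(v)\) and \(\Jold(v)\), defined in the same way as \(J(v)\), but with \(C_{m'}\) replaced by its current net or its old net. Let \(Z\) be the set of widths in \(\Gamma\) that roll over on day \(t\), and let \(Y\) be the set of those that gain \(S_t\). For a center \(v\) that remains from the previous day, the new values are
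\[
\Jold(v) := (\Jold(v) \setminus Z) \cup (\Jcur(v) \cap Z), \qquad
\Jcur(v) := (\Jcur(v) \setminus Z) \cup (Y \cap H_v),
\]
where \(H_v = \{ m' < m(v) : \md(v,S_t) \le 3\tau/m' + 2R_{m(v)} \}\). The set \(H_v\) consists of all powers of four up to some integer \(z < m(v)\), which we find with one distance evaluation and one division. A table of size \(\max\Gamma\), built in linear time, converts \(z\) to the word for \(H_v\). So each of these centers takes \(O(1)\) time.

There is also one new center for each \(m \in Y\). We compute its two sets directly, from its distances to the \(O(m)\) centers of smaller width. These costs sum to \(O(\max \Gamma)\).
\end{proof}

\begin{lemma}[Total time of the bookkeepers]
\label{lem:books}
There is an absolute constant \(\kappa\) such that, for every \(m\), the bookkeepers \(\book_M\) with \(M \le m\) together process all \(T\) days in time at most \(\kappa \bigl( mL + \sqrt{mT\Lambda} \bigr)\).
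\end{lemma}

\begin{proof}
It suffices to show that \(\book_M\) takes time \(O(ML + \sqrt{MT\Lambda})\), since these bounds grow geometrically in \(M\). We use \(T \le L\) throughout.

\medskip\noindent\textit{Nets.} Fix a width \(m \le M\). We keep a sorted linked list of the radii whose current nets are not full, leaving the untouched radii at its end implicit. Because windows are nested, the radii that roll over on a given day form an initial segment \(1, 4, \dots, r_0\). We find them, roll them over, and rebuild the front of the list, in time \(O(1)\) plus \(O(1)\) for each of them. We then run Algorithm~\ref{alg:record} along the list, unlinking any net that becomes full. Each net examined takes \(O(m)\) time, and either gains \(S_t\) or ends the loop. By Lemma~\ref{lem:changes}, the total time for this width is
\[
O(m) \cdot \Bigl( T + \sum_r \chi(m,r) \Bigr) = O\bigl( mL + \sqrt{mT\Lambda} \bigr).
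\]
Summing over \(m \le M\) gives the claimed bound. This step also lists the experts that changed. Each belongs to at most one group of \(\book_M\), and we apply Lemma~\ref{lem:update} to just those groups.

\medskip\noindent\textit{Narrow groups.} The group \(\Gamma^-(M, \lambda M)\) is updated at most once a day, in time \(O(M/\lambda)\). Summing over \(\lambda\) and over the days gives \(O(MT)\).

\medskip\noindent\textit{Wide groups.} The group \(\Gamma^+(M, \lambda M)\) has at most \(\log_4 \lambda\) experts. Each has \(mr = \lambda M\) and \(r \ge \lambda\), and an update takes \(O(M)\) time. By Lemma~\ref{lem:changes}, the total is
\[
O(M) \sum_{\lambda} \log_4 \lambda \cdot \left( \sqrt{\frac{2T\Lambda}{\lambda M}} + \frac{L}{\lambda} \right) = O\bigl( \sqrt{MT\Lambda} + ML \bigr),
\]
as \(\lambda\) ranges over powers of four.
\end{proof}

\subsection{Algorithm with optimal runtime}
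\label{sec:algorithm}

Algorithm~\ref{alg:main} puts the pieces together. It keeps a weight \(w(m,\tau)\) for each budget \(\tau\) and width \(m \le \tau\). The weights are stored by their exponents, and are created when the budget is first used. The bookkeepers are suspended and resumed as needed, so they may lag many days behind. On day \(t\), a bookkeeper is \emph{ready} once it has finished processing days \(1, \dots, t-1\). Its state then stays fixed for the rest of the day.

\begin{algorithm}[ht]
\caption{Majority search}
\label{alg:main}
\begin{algorithmic}[1]
\STATE All weights start at \(w(m,\tau) = 2^{-1-\log_4 m}\)
\FOR{\(t = 1, 2, \dots\)}
    \FOR{\(\tau = 1, 4, 16, \dots\), until a probe returns \(S_t\)}
        \STATE Spend up to \(\tau\) time on \(\book_1, \book_4, \dots, \book_\tau\), always running the first that is not ready \label{line:background}
        \STATE \(M_\tau := \) the largest \(M \le \tau\) such that \(\book_1, \book_4, \dots, \book_M\) are ready (\(0\) if none)
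        \STATE Probe the origin with radius \(3\tau\) \label{line:origin}
        \IF{\(M_\tau > 0\)}
            \FOR{each nonempty group \(\Gamma \in \{\Gamma^-(M_\tau,\tau), \Gamma^+(M_\tau,\tau)\}\) of \(\book_{M_\tau}\)}
                \STATE Probe the balls given by Lemma~\ref{lem:cover} for \(\Gamma\) and the weights \(w(\cdot,\tau)\)
            \ENDFOR
        \ENDIF
    \ENDFOR
    \STATE \(c_t := \) the last budget used
    \FOR{each budget \(\tau < c_t\) and each width \(m \le M_\tau\)}
        \STATE Double \(w(m,\tau)\) if expert \((m,\tau/m)\) was right today, and halve it otherwise \label{line:weights}
    \ENDFOR
    \STATE Output \(S_t\), and append \((S_t,c_t)\) to the input of the bookkeepers
\ENDFOR
\end{algorithmic}
\end{algorithm}

We call the iteration with budget \(\tau\) on day \(t\) the \emph{stage} \((t,\tau)\). It \emph{fails} if \(\tau < c_t\). A width \(m\) is \emph{awake} in this stage if \(m \le M_\tau\). By line~\ref{line:origin}, every failed stage satisfies
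\begin{equation}
\label{eq:origin}
\md(\origin, S_t) > 3\tau .
\end{equation}
In particular, every day ends.

\begin{lemma}[Runtime in terms of the charge]
\label{lem:runtime}
On day \(t\), Algorithm~\ref{alg:main} takes \(O(c_t)\) time, and runs at least \(3c_t/4\) steps of \(\alg\).
\end{lemma}

\begin{proof}
In a stage with budget \(\tau\), the bookkeepers receive at most \(\tau\) time, and passing between them takes \(O(1 + \log \tau)\). By Lemma~\ref{lem:cover}, the covers are found in \(O(\tau)\) time, and all probes together have radius at most \((3 + 2 \cdot 72)\tau\). The weight update for this stage compares \(S_t\) with the \(O(\tau)\) centers of the awake widths. Summing over \(\tau \le c_t\) gives \(O(c_t)\). If \(c_t > 1\), then the failed probe of the origin at budget \(c_t/4\) ran for \(3c_t/4\) steps. If \(c_t = 1\), at least one step was run.
\end{proof}

The weights ensure that an expert cannot be right in many failed stages without also being wrong in many.

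\begin{lemma}[Failures in terms of mistakes]
\label{lem:winnow}
Fix \(m \le \tau\). Among the failed stages with budget \(\tau\) in which \(m\) is awake, suppose that expert \((m,\tau/m)\) is right in \(g\) and wrong in \(b\). Then \(g \le b + 1 + \log_4 m\).
\end{lemma}

\begin{proof}
The weights for budget \(\tau\) initially sum to less than \(1\). Consider a failed stage with this budget, and one of its groups, of total weight \(w\). No probe covered \(S_t\), so by Lemma~\ref{lem:cover} the experts of the group that are right have total weight \(w' \le w/3\). After line~\ref{line:weights}, the group has weight
\[
2w' + \tfrac12 (w - w') \le w .
\]
The two groups partition the awake widths, and no other weight changes. So the sum of the weights never increases. The final value of \(w(m,\tau)\) is \(2^{g - b - 1 - \log_4 m}\), and it is at most \(1\).
\end{proof}

\begin{theorem}[Competing with all \(k\) in radius and runtime]
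\label{thm:main}
There is an absolute constant \(C\) such that, for every solution space, every sequence of instances, and every \(k \ge 1\), the total runtime of Algorithm~\ref{alg:main} is at most \(C k \cdot \OPT_k\). The algorithm is deterministic and does not depend on \(k\) or \(T\). On each day, its runtime is \(O(1)\) times the number of steps it runs of \(\alg\).
\end{theorem}

\begin{proof}
The last claim is Lemma~\ref{lem:runtime}. By that lemma and Lemma~\ref{lem:length}, it remains to show that \(\Lambda = O(kL)\). Let \(m\) be the power of four with \(16k \le m < 64k\). Since \(c_t = 1 + 3\sum_{\tau < c_t} \tau\), we have
\[
\Lambda = T + 3(F_1 + F_2 + F_3),
\]
where \(F_1, F_2, F_3\) are the sums of the budgets of the failed stages of the following three kinds.

\medskip\noindent\textit{Stages with \(\tau < m\).} These budgets sum to less than \(m/3\) on each day, so \(F_1 \le mT/3\).

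\medskip\noindent\textit{Stages with \(\tau \ge m\) in which \(m\) is not awake.} After line~\ref{line:background} of such a stage, some \(\book_M\) with \(M \le m\) is still not ready. So the full \(\tau\) units of time went to bookkeepers with caps at most \(m\). By Lemma~\ref{lem:books},
\[
F_2 \le \kappa \bigl( mL + \sqrt{mT\Lambda} \bigr).
\]

\medskip\noindent\textit{Stages in which \(m\) is awake.} Let \(E\) be the set of these failed stages \((t,\tau)\) in which expert \((m,\tau/m)\) is wrong. By \eqref{eq:origin}, Lemma~\ref{lem:mistakes} applies to \(E\). Also by \eqref{eq:origin}, every budget that ever fails is less than \(\Delta/3\), so the distinct such budgets sum to at most \(\Delta \le L\). Applying Lemma~\ref{lem:winnow} to each of them gives
\begin{align*}
F_3 &\le 2 \sum_{(t,\tau) \in E} \tau + (1 + \log_4 m)\, L \\
&\le \frac83 \left( 7mL + \frac{k}{m}\Lambda \right) + mL \;\le\; 20\, mL + \frac{\Lambda}{6}.
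\end{align*}

Adding the three bounds, and using \(T \le L\), we get
\[
\Lambda \le (62 + 3\kappa)\, mL + 3\kappa \sqrt{mL\Lambda} + \frac{\Lambda}{2}.
\]
Since \(3\kappa\sqrt{mL\Lambda} \le 9\kappa^2 mL + \Lambda/4\), it follows that \(\Lambda \le 4(62 + 3\kappa + 9\kappa^2)\, mL = O(kL)\).
\end{proof}

\begin{remark}
By \eqref{eq:origin}, we always have \(c_t \le \frac43 \md(\origin, S_t)\). So on each individual day, the algorithm also meets the guarantee of a cold start from the origin, up to a constant factor.
\end{remark}

\subsection{Lower bound}
\label{sec:lower}

Blum and Srinivas observed that \(k\) well separated solutions force a ratio of \(\Omega(k)\). We include the calculation for the online setting. Here the subroutine is a black box: \(\alg(I_t,P)\) takes exactly \(\md(P,S_t)\) steps and reveals nothing until it returns, and the day ends only when some run returns.

\begin{theorem}[The ratio is optimal]
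\label{thm:lower}
For every \(k\), there is a solution space on which every randomized algorithm has competitive ratio at least \((k+1)/4\) against \(k\) trajectories. This holds against an oblivious adversary, even if the algorithm knows \(k\), pays only for steps of \(\alg\), and is allowed an additive term independent of \(T\).
\end{theorem}

\begin{proof}
Take solutions \(\origin, x_1, \dots, x_k\) at pairwise distance \(k\), and draw each \(S_t\) independently and uniformly from \(x_1, \dots, x_k\). Keeping one trajectory at each \(x_i\) shows that \(\OPT_k \le 2T + k^2\).

Fix a day \(t\), the earlier solutions, and the random bits of the algorithm. This determines the steps it takes on day \(t\) until a run returns. For \(i < k\), the first \(i\) steps involve at most \(i\) predictions, and a run can return during them only if its prediction is \(S_t\). So the day needs more than \(i\) steps with probability at least \(1 - i/k\). Its expected number of steps is thus at least \(\sum_{i=0}^{k-1} (1 - i/k) = (k+1)/2\). The expected total is at least \((k+1)T/2\), and the claim follows as \(T \to \infty\).
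\end{proof}

\section{Future Directions}

The competitive ratio of online ball search is now known to be \(\Theta(k)\), with or without randomization, knowledge of \(k\), or charges for overhead. Several questions remain.
\begin{itemize}
\item Our constants are large, and we have made no attempt to reduce them. What is the best leading constant when only steps of \(\alg\) are counted, and is it larger when \(k\) is unknown?
\item A stronger baseline would give trajectory \(q\) a rate \(p_q\), with \(\sum_q p_q = 1\), and divide its cost by \(p_q\). Theorem~\ref{thm:main} says that one can be \(O(1)\)-competitive when the rates are equal. Is this possible for arbitrary rates?
\item Algorithm~\ref{alg:main} stores every past solution, so that bookkeepers can catch up. How little memory suffices for the same guarantee?
\item We use different predictions for different budgets. Can the ratio \(O(k)\) be achieved by choosing \(O(k)\) predictions each morning and running them at equal rates?
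\end{itemize}

\begin{thebibliography}{DILMV21}

\bibitem[BCR23]{BCR23}
S.~Bubeck, C.~Coester, and Y.~Rabani.
\newblock The randomized \(k\)-server conjecture is false!
\newblock In \emph{STOC}, 2023.

\bibitem[Blu97]{Blu97}
A.~Blum.
\newblock Empirical support for Winnow and weighted-majority algorithms: Results on a calendar scheduling domain.
\newblock \emph{Machine Learning}, 26, 1997.

\bibitem[BRS21]{BRS21}
S.~Bubeck, Y.~Rabani, and M.~Sellke.
\newblock Online multiserver convex chasing and optimization.
\newblock In \emph{SODA}, 2021. arXiv:2004.07346.

\bibitem[BS25]{BS25}
A.~Blum and V.~Srinivas.
\newblock Competitive strategies to use ``warm start'' algorithms with predictions.
\newblock In \emph{SODA}, 2025. arXiv:2405.03661.

\bibitem[CHM26]{CHM26}
C.~Coester, Y.~Huang, and M.~Mitzenmacher.
\newblock Competitive online clustering with movement cost.
\newblock arXiv:2610.22824, 2026.

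\bibitem[CKZ26]{CKZ26}
C.~Coester, E.~Koutsoupias, and M.~Zbysi\'nski.
\newblock The \(k\)-server conjecture is true.
\newblock arXiv:2609.15979, 2026.

\bibitem[CP04]{CP04}
M.~Charikar and R.~Panigrahy.
\newblock Clustering to minimize the sum of cluster diameters.
\newblock \emph{Journal of Computer and System Sciences}, 68(2), 2004.

\bibitem[CSVZ22]{CSVZ22}
J.~Chen, S.~Silwal, A.~Vakilian, and F.~Zhang.
\newblock Faster fundamental graph algorithms via learned predictions.
\newblock In \emph{ICML}, 2022.

\bibitem[DILMV21]{DILMV21}
M.~Dinitz, S.~Im, T.~Lavastida, B.~Moseley, and S.~Vassilvitskii.
\newblock Faster matchings via learned duals.
\newblock In \emph{NeurIPS}, 2021.

\bibitem[DMVW23]{DMVW23}
S.~Davies, B.~Moseley, S.~Vassilvitskii, and Y.~Wang.
\newblock Predictive flows for faster Ford--Fulkerson.
\newblock In \emph{ICML}, 2023.

\bibitem[EH20]{EH20}
B.~Esmayli and P.~Haj{\l}asz.
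\newblock The coarea inequality.
\newblock arXiv:2006.00419, 2020.

\bibitem[Fed69]{Fed69}
H.~Federer.
\newblock \emph{Geometric Measure Theory}.
\newblock Springer, 1969.

\bibitem[FSSW97]{FSSW97}
Y.~Freund, R.~Schapire, Y.~Singer, and M.~Warmuth.
\newblock Using and combining predictors that specialize.
\newblock In \emph{STOC}, 1997.

\bibitem[KBTV22]{KBTV22}
M.~Khodak, M.-F. Balcan, A.~Talwalkar, and S.~Vassilvitskii.
\newblock Learning predictions for algorithms with predictions.
\newblock In \emph{NeurIPS}, 2022.

\bibitem[KL04]{KL04}
R.~Krauthgamer and J.~R. Lee.
\newblock Navigating nets: Simple algorithms for proximity search.
\newblock In \emph{SODA}, 2004.

\bibitem[KP95]{KP95}
E.~Koutsoupias and C.~Papadimitriou.
\newblock On the \(k\)-server conjecture.
\newblock \emph{Journal of the ACM}, 42(5), 1995.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
\newblock Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
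\newblock \emph{Machine Learning}, 2, 1988.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~Warmuth.
\newblock The weighted majority algorithm.
\newblock \emph{Information and Computation}, 108(2), 1994.

\bibitem[OAI26]{OAI26}
OpenAI.
\newblock Squared-logarithmic randomized \(k\)-server on arbitrary metrics.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[SO22]{SO22}
S.~Sakaue and T.~Oki.
\newblock Discrete-convex-analysis-based framework for warm-starting algorithms with predictions.
\newblock In \emph{NeurIPS}, 2022. arXiv:2205.09961.

\bibitem[ST85]{ST85}
D.~Sleator and R.~Tarjan.
\newblock Amortized efficiency of list update and paging rules.
\newblock \emph{Communications of the ACM}, 28(2), 1985.

\end{thebibliography}

\end{document}
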